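\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title[Symmetries of $L^p$ convolution operators]
{Symmetries of $L^p$ convolution operators\\ on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many convolution operators on a nilpotent Lie group $N$ are invariant under rotations, or under dilations with one or several parameters. We prove that no other symmetries occur. If a group $K$ of automorphisms preserves a non-degenerate finite-dimensional space of convolution operators bounded on every $L^p$, $1<p<\infty$, then $K$ acts faithfully on $N/[N,N]$ by rotations, dilations and permutations of factors. The converse holds whenever $K$ preserves a complement of the derived algebra, in particular for $N=\Rb^n$. For connected or solvable $K$, a single exponent $p\neq2$ is enough. We also determine, for $p\ne2$, all bi-invariant operators on $L^p(N)$ and the commutant of $N$ on $L^p(N/H)$.
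\end{abstract}

\section{Introduction}

Consider a connected, simply connected nilpotent Lie group $N$ and a group $K$ of automorphisms of $N$. If $K$ is compact and $(K\ltimes N,K)$ is a Gelfand pair, the $K$-invariant convolution operators on $L^2(N)$ are the bounded functions of finitely many commuting differential operators. One then tries to read the properties of the kernel from the function. For Schwartz kernels this was done on the Heisenberg groups in \cite{ADR}, on the free two-step group $N_{3,2}$ with $K=SO(3)$ by Fischer and Ricci \cite{FR}, and for further pairs in \cite{FRY}. The counterpart for singular kernels is the $L^p$ multiplier theory of \cite{MRS,Mar}.

The underlying algebra does not need $K$ to be compact. It is equally available for $SO(2,1)$ on $N_{3,2}$, for $U(r,s)$ on a Heisenberg group, or for the inner automorphisms of any $N$. Yet the non-compact symmetries found in $L^p$ theory are always dilations, with one parameter \cite{KV} or several \cite{RS}. We leave aside the conjecture on Schwartz functions stated in \cite{FR}, and ask how far the class of groups $K$ can be enlarged:
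\begin{center}
\textit{which groups $K$ admit a theory of invariant\\ convolution operators on $L^p(N)$, $p\neq2$?}
\end{center}

Theorem~\ref{thm_main} shows that the known groups are the only ones. No assumption is made on $K$, which may be discrete, or on the regularity of the kernels, and the operators may transform under any finite-dimensional representation of $K$. The same restriction applies to maximal functions and to square functions. For a general $K$ we assume boundedness for all $p$; for connected or solvable $K$ one exponent $p\neq2$ suffices.

Two consequences concern a single $p\neq2$. A bi-invariant operator on $L^p(N)$ is a convolution on the centre of $N$. More generally, an invariant operator on $L^p(N/H)$ is a convolution on $\tilde H/H$, where $\tilde H$ is the normaliser of the connected subgroup $H$. Both statements are false for $p=2$.

The closest earlier results deal with particular groups acting on $\Rb^n$. Motivated by conjectures of Rivi\`ere and Strichartz, Kenig and Tomas \cite{KT1,KT2} used Fefferman's work on the ball multiplier \cite{Fef} to show that various functions of indefinite or parabolic quadratic symbols are not $L^p$ multipliers. Kobayashi and Nilsson \cite{KN} studied multipliers transforming under a finite-dimensional representation of a linear group with open orbits, and examined their $L^p$-boundedness for specific groups, among them $\Rb^+\times O(r,s)$. Kakeya sets attached to orbits also appear in the work of Parcet and Rogers \cite{PR} on crossed products. As for bi-invariant operators, the case $p=1$ is that of central measures \cite{GMR}. On the Schwartz space they were described by Howe and Jenkins \cite{How,Jen} in terms of smooth invariant functions on the dual of the Lie algebra.

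The proof starts from an idea used by Meyer and Fefferman \cite{Fef}: a bounded operator is also bounded on $\ell^2$-valued functions. Applied to the images of one test function under $K\ltimes N$, this gives an inequality between sums of characteristic functions, in which the operator no longer appears. That inequality passes to quotients of $N$, even when the kernel does not. On a vector space it improves to a doubling property, which passes to closures and to cocompact extensions of $K$. We then confront it with two configurations. A Besicovitch set excludes unipotent elements, and a ping-pong construction in the manner of Tits \cite{Tit} excludes hyperbolic commutators. Linear algebra does the rest.

Section~\ref{sec_def} contains the definitions and some examples, and Section~\ref{sec_results} the statements. The inequality and its behaviour under restrictions and quotients are the subject of Section~\ref{sec_maps}. The theorems are proved in Section~\ref{sec_proofs}. Two facts on linear groups are postponed to the appendix.

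\section{$K$-systems and dilation groups}\label{sec_def}

We write $\Nc$ for the Lie algebra of $N$, and $V$ for the vector space $N/[N,N]$. Connected subgroups of $N$ are always closed. Intersections and normalisers of connected subgroups are connected, and a proper connected subgroup lies in the kernel of a non-zero continuous homomorphism $\lambda:N\to\Rb$; see \cite[Ch.~1]{CG}. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

Let $CV_p(N)$ be the space of bounded operators on $L^p(N)$ commuting with left translations. Each has the form $Tf=f*\kappa$ for a distribution $\kappa$, and we set $\supp T=\supp\kappa$. An automorphism $k$ acts on functions by $kf=f\circ k^{-1}$. The operator $kTk^{-1}$ has the same norm as $T$, and its kernel is the image of $\kappa$ under $k$.

A \emph{$K$-system on $L^p(N)$} is a finite-dimensional subspace $\Tc$ of $CV_p(N)$ which is stable under conjugation by $K$. A $K$-invariant operator spans a $K$-system. So does an operator which is invariant up to constant factors, and so do the Riesz transforms on $\Rb^n$ for $K=\Rb^+\times O(n)$. We let $\supp\Tc$ be the union of the supports of its elements. The system is \emph{non-degenerate} if $\supp\Tc$ is not contained in a proper connected subgroup. Nothing is lost by this condition: by Lemma~\ref{lem_restrict}, every $K$-system is a non-degenerate system on the smallest connected subgroup containing its support.

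A subgroup $K$ of $GL(V)$ is called a \emph{dilation group} if there is a decomposition $V=V_1\oplus\dots\oplus V_r$ with the following properties:
\begin{itemize}
\item $K$ permutes the subspaces $V_j$;
\item on each $V_j$ there are an endomorphism $A_j$ with $A_j-I$ nilpotent, and a compact group $M_j\subset GL(V_j)$ commuting with $A_j$, such that every $k\in K$ preserving $V_j$ acts on it as $t^{A_j}m$ for some $t>0$ and $m\in M_j$.
\end{itemize}
Examples are compact groups, groups of monomial matrices, and one-parameter groups of non-isotropic dilations, diagonalisable or not. A group containing a non-trivial unipotent element is not a dilation group. Neither is a non-abelian free discrete group.

As in \cite{FR}, let $N_{3,2}$ be $\Rb^3_x\times\Rb^3_y$ with the product
$$
(x,y)(x',y')=(x+x',\,y+y'+\tfrac12x\wedge x').
$$
The group $GL(3,\Rb)$ acts on it by $k(x,y)=(kx,(\det k)\,{}^tk^{-1}y)$. The $SO(3)$-invariant operators are the functions of the sub-Laplacian $L$ and of
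$$
\Delta=-\sum_j\partial_{y_j}^2\quad,\quad D=-\sum_j\partial_{x_j}\partial_{y_j}.
$$
The operators $\Delta$ and $D$ are bi-invariant, although $D$ involves non-central derivatives. Thus $N_{3,2}$ carries many operators, bounded on $L^2$, which are invariant under all inner automorphisms and are not convolutions on the centre.

\section{Results}\label{sec_results}

For a group $K$ of automorphisms of $N$ we consider the condition
\begin{equation}\label{eq_star}
\text{$K$ acts faithfully on $V$, and its image is a dilation group.}\tag{$*$}
\end{equation}

\begin{thm}\label{thm_main}
Let $K$ be any group of automorphisms of $N$.
\begin{itemize}
\item[{\rm(i)}] If \eqref{eq_star} fails, there is $p_K\in[2,\infty)$ such that $L^p(N)$ carries no non-degenerate $K$-system when $\max(p,p')>p_K$.
\item[{\rm(ii)}] In {\rm(i)} one can take $p_K=2$ if $K$ contains a non-trivial unipotent element, or if $K$ has a subgroup of finite index which is solvable or is a connected Lie subgroup.
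\item[{\rm(iii)}] If \eqref{eq_star} holds and $K$ preserves a complement of $[\Nc,\Nc]$ in $\Nc$, there is a non-degenerate $K$-system whose elements are bounded on $L^p(N)$ for all $p\in(1,\infty)$.
\end{itemize}
\end{thm}

An invariant complement exists if $N=\Rb^n$, if $K$ acts completely reducibly on $\Nc$, or if $K$ preserves a stratification. In all these cases \eqref{eq_star} is necessary and sufficient for the existence of a non-degenerate $K$-system bounded on every $L^p$.

The theorem leaves two points open. We do not know whether $p_K=2$ for all groups, for instance for a Schottky subgroup of $SO(2,1)$. Nor do we have an exact criterion when $K$ preserves no complement; there we only prove that \eqref{eq_star} is necessary.

Without non-degeneracy, the statement on unipotent elements reads as follows.

\begin{thm}\label{thm_unip}
Let $p\neq2$, let $u$ be a unipotent automorphism of $N$, and let $\Tc$ be a system on $L^p(N)$ for the group generated by $u$. Then $u$ fixes every point of $\supp\Tc$.
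\end{thm}

For example, let $p\ne2$. The only $SO(2,1)$-invariant elements of $CV_p(N_{3,2})$ are the scalars. The only $U(r,s)$-invariant elements of $CV_p$ of the Heisenberg group, with $rs\ne0$, are convolutions on the centre. Indeed the unipotent elements of these groups fix, respectively, only the identity and only the centre.

\begin{cor}\label{cor_centre}
Let $p\neq2$ and let $Z$ be the centre of $N$.
\begin{itemize}
\item[{\rm(i)}] The bounded operators on $L^p(N)$ commuting with left and right translations are exactly the convolutions by elements of $CV_p(Z)$.
\item[{\rm(ii)}] If a bi-invariant differential operator is not a polynomial in the central vector fields, its spectrum on $L^p(N)$, with the maximal domain, is all of $\Cb$.
\end{itemize}
\end{cor}

On $N_{3,2}$, the operator $m(\Delta,D)$ is the Euclidean Fourier multiplier $m(|\eta|^2,\xi\cdot\eta)$, where $(\xi,\eta)$ is dual to $(x,y)$. By (i), it is bounded on $L^p$, $p\ne2$, if and only if it is a function of $\Delta$ alone, given by a radial $L^p$ multiplier of $\Rb^3$.

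\begin{thm}\label{thm_homog}
Let $p\ne2$ and let $H$ be a connected subgroup of $N$, with normaliser $\tilde H$. The bounded operators on $L^p(N/H)$ commuting with $N$ are exactly those obtained by letting an element of $CV_p(\tilde H/H)$ act on the fibres of $N/H\to N/\tilde H$.
\end{thm}

Finally, fix a bounded open neighbourhood $B$ of the identity and a non-zero Schwartz function $\psi$. Put $\psi_k=|\det k|^{-1}\psi\circ k^{-1}$ and
$$
\Mc_Kf(x)=\sup_{k\in K}\frac1{|k(B)|}\int_{k(B)}|f(xy)|\,dy,
\qquad
\Qc_Kf=\Big(\int_K|f*\psi_k|^2\,dk\Big)^{1/2}.
$$
In the second formula $K$ is closed and $dk$ is a left Haar measure.

\begin{prop}\label{prop_max}
If \eqref{eq_star} fails, then $\Mc_K$ is unbounded on $L^p(N)$ for $p'>p_K/2$, and $\Qc_K$ is unbounded on $L^p(N)$ for $p>p_K$.
\end{prop}

\section{Restriction and quotient mappings}\label{sec_maps}

We treat two settings at once. In both, $X=N/H$ for a connected subgroup $H$, with an invariant measure and the base point $o=eH$, and $G$ is a group of transformations of $X$:
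\begin{itemize}
\item either $H$ is trivial and $G=K\ltimes N$, acting by $x\mapsto y\,k(x)$;
\item or $H$ is arbitrary and $G=N$.
\end{itemize}
We write $gf=f\circ g^{-1}$. Let $T$ be bounded on $L^p(X)$ and commute with $N$. Then $Tf$ is smooth for $f\in C_c^\infty(X)$, by Sobolev's lemma. We let $\supp T$ be the set of $x$ such that $(x,o)$ lies in the support of the Schwartz kernel of $T$. For trivial $H$ this agrees with the earlier definition. Passing to the adjoint replaces the preimage of $\supp T$ in $N$ by its inverse.

\subsection{Restriction}

For trivial $H$ the next lemma is a special case of results of Herz \cite{Her}.

\begin{lem}\label{lem_restrict}
Let $N_1\supset H$ be a connected subgroup with $\supp T\subset N_1/H$. Then $T$ acts on the fibres of $N/H\to N/N_1$, through a bounded operator $T_1$ on $L^p(N_1/H)$ which commutes with $N_1$ and has the same support as $T$. In particular $T$ commutes with multiplication by bounded functions on $N/N_1$.
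\end{lem}

\begin{proof}
By induction on the codimension we may assume that $N_1=\ker\lambda$ for a non-zero homomorphism $\lambda:N\to\Rb$. The Schwartz kernel of $T$ is then supported where $\lambda(x)=\lambda(y)$, and it has locally finite order. Hence, for test functions $f$ and $h$,
$$
s\longmapsto\langle e^{is\lambda}Te^{-is\lambda}f,h\rangle
$$
is a polynomial. It is bounded, so it is constant, and $T$ commutes with $e^{is\lambda}$.

Choose $E\in\Nc$ with $\lambda(\exp E)=1$ and identify $X$ with $\Rb\times N_1/H$ by $(s,x_1)\mapsto\exp(sE)x_1$. For fixed $f_1$ and $h_1$, the form
$$
(\varphi,\varphi')\longmapsto\langle T(\varphi\otimes f_1),\varphi'\otimes h_1\rangle
$$
defines a bounded operator on $L^p(\Rb)$ which commutes with translations and modulations. It is therefore a scalar. So $T=I\otimes T_1$, and $T_1$ has the stated properties.
\end{proof}

For trivial $H$, the kernel of $T$ is the kernel of $T_1$ regarded as a distribution on $N$. Hence a $K$-system restricts to a non-degenerate $K$-system on the smallest connected subgroup containing its support, which is $K$-invariant.

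\subsection{Domination of sets}

Fix $q\in(1,\infty)$. For relatively compact Borel sets $U,W\subset X$, write $U\prec W$ if there is a constant $C$ such that
\begin{equation}\label{eq_dom}
\Big\|\sum_jc_j\one_{g_jU}\Big\|_q\le C\,\Big\|\sum_jc_j\one_{g_jW}\Big\|_q
\end{equation}
for all finite families of numbers $c_j\ge0$ and elements $g_j\in G$. This relation is transitive and is implied by inclusion. It is stable under finite unions on the left, and $U\prec W$ implies $gU\prec gW$ for $g\in G$.

Let $S_q(X)$ be the set of points $x$ with the following property: for every relatively compact neighbourhood $W$ of $o$, each neighbourhood of $x$ contains a non-empty open set $U\prec W$.

In the first setting, we say that $(N,K)$ has \emph{property $(P_q)$} if $S_q(N)$ is not contained in a proper connected subgroup. This property passes to subgroups of $K$.

\begin{lem}\label{lem_MZ}
Let $p\neq2$ and $q=\max(p,p')/2$.
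\begin{itemize}
\item[{\rm(i)}] If $L^p(N)$ carries a non-degenerate $K$-system, then $(N,K)$ has $(P_q)$.
\item[{\rm(ii)}] In the second setting, if $p>2$ and $T$ commutes with $N$, then $\supp T\subset S_q(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p>2$, let $\Hc$ be a Hilbert space, and let $T:L^p(X)\to L^p(X;\Hc)$ be bounded and linear with
\begin{equation}\label{eq_equiv}
|T(gf)|=g|Tf|\qquad(g\in G).
\end{equation}
Applying $T$ to $\sum\pm f_j$ and averaging over the signs gives the Marcinkiewicz--Zygmund inequality
$$
\Big\|\sum_j|Tf_j|^2\Big\|_{p/2}\le C\,\Big\|\sum_j|f_j|^2\Big\|_{p/2}.
$$
Suppose that $|f|\le\one_W$ and that $|Tf|\ge c>0$ on $U$. Taking $f_j=\sqrt{c_j}\,g_jf$, we obtain $U\prec W$.

If $x\in\supp T$, there is $f\in C_c^\infty(W)$ such that the continuous function $Tf$ does not vanish identically on a given neighbourhood of $x$. This proves (ii).

In (i) we may assume $p>2$, since the adjoints form a non-degenerate $K$-system on $L^{p'}$. The group $K$ acts on $\Tc$ by isometries for the operator norm, so it preserves an inner product. If $T_1,\dots,T_m$ is an orthonormal basis of $\Tc$, then $T=(T_1,\dots,T_m)$ satisfies \eqref{eq_equiv}. Hence $\supp\Tc\subset S_q(N)$.
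\end{proof}

\subsection{Quotients}

\begin{lem}\label{lem_quot}
Let $Z$ be a connected central subgroup of $N$ which is normalised by $G$ and acts freely on $X$. Then the projection $X\to Y=Z\backslash X$ maps $S_q(X)$ into $S_q(Y)$.
\end{lem}

\begin{proof}
Identify $X$ with $Y\times Z$, with the product measure, so that $Z$ acts by translations in the second variable. Put $F^\flat(y)=\int_ZF(y,z)\,dz$.

Suppose that $U\prec W$, and call $F_U$ and $F_W$ the two sums in \eqref{eq_dom}. Since $Z\subset G$, the inequality still holds after convolving both sums with a finite positive combination of point masses on $Z$. By approximation it holds after convolving with the characteristic function of the ball $B_R\subset Z$.

If $F$ is bounded with compact support, $\one_{B_R}*F$ is bounded uniformly in $R$. It equals $F^\flat(y)$ for $|z|\le R-C_F$ and vanishes for $|z|\ge R+C_F$. Dividing by $|B_R|^{1/q}$ and letting $R\to\infty$, we get
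$$
\|F_U^\flat\|_q\le C\,\|F_W^\flat\|_q.
$$
Now $(g\varphi)^\flat=d(g)\,g(\varphi^\flat)$, where $d(g)>0$ is the Jacobian of $g$ on $Z$. The factors $d(g_j)$ can be absorbed in the $c_j$. So if $U\supset U_0\times J$ and $W=W_0\times J'$, with $J,J'$ non-empty bounded open sets, then $U_0\prec W_0$ in $Y$. The lemma follows.
\end{proof}

Thus $(P_q)$ passes to quotients of $N$ by $K$-invariant connected central subgroups. Using the descending central series, it passes to $V$. On a vector space it takes a much stronger form.

\begin{lem}\label{lem_doubling}
Let $K\subset GL(V)$. Then $(V,K)$ has $(P_q)$ if and only if $B_R\prec B_\varepsilon$ for all $R,\varepsilon>0$, where $B_R$ is the open ball of radius $R$ about $0$. In this case:
\begin{itemize}
\item[{\rm(i)}] $U\prec W$ for all bounded sets $U,W$ with $W$ open and non-empty;
\item[{\rm(ii)}] $(P_q)$ holds for every group contained in $K\cdot\mathcal C$, with $\mathcal C\subset GL(V)$ compact, and in particular for the closure of $K$.
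\end{itemize}
\end{lem}

\begin{proof}
Assume $(P_q)$. Let $\Lambda$ be the set of $x\in V$ such that $F+x\prec F+B_\varepsilon$ for all compact sets $F$ and all $\varepsilon>0$.

We claim that $S_q(V)\subset\Lambda$. Given $x\in S_q(V)$, take an open set $U\subset x+B_\varepsilon$ with $\emptyset\ne U\prec B_\varepsilon$. The set $F+x$ is covered by finitely many translates $U+z$ with $z\in F+B_\varepsilon$. Since $U+z\prec B_\varepsilon+z\subset F+B_{2\varepsilon}$, the claim follows.

By transitivity, $\Lambda$ is closed under addition. Multiplication by a real number $t\ne0$ normalises $K\ltimes V$, so it preserves $\prec$, and hence $\Lambda$. Thus $\Lambda$ is a subspace, and $(P_q)$ gives $\Lambda=V$. In particular every translate of $\overline{B_\varepsilon}$ is $\prec B_{2\varepsilon}$, and finitely many of them cover $B_R$.

Conversely, the condition on balls implies (i) by translation, and (i) implies $S_q(V)=V$. For (ii), there is $C$ such that $kbB_R\subset kB_{CR}$ and $kB_{\varepsilon/C}\subset kbB_\varepsilon$ for all $k\in K$ and $b\in\mathcal C$.
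\end{proof}

\section{Proof of the theorems}\label{sec_proofs}

\subsection{The Besicovitch-type Lemma}

The family of lines used below is a standard form of the Perron tree; see \cite{Kei,Wol}.

\begin{lem}[Besicovitch-type Lemma]\label{lem_bes}
Suppose that $X=Y\times\Rb$, with the product measure. Suppose that $G$ contains the translations in the second variable and a map
$$
u(y,z)=(y,z+\ell(y)),
$$
with $\ell$ continuous, which fixes $o$. Then $u$ fixes every point of $S_q(X)$.
\end{lem}

\begin{proof}
Suppose that $(y_1,z_1)\in S_q(X)$ and $s=\ell(y_1)\ne0$. Put $t(y)=\frac98-\ell(y)/s$. This function equals $\frac98$ at $o$ and $\frac18$ at $y_1$. So there are non-empty open sets
$$
U=U_0\times J\ \prec\ W=W_0\times J',
$$
with $J,J'$ intervals, such that $t\ge1$ on $W_0$ and $0\le t\le\frac14$ on $U_0$.

For $n\ge2$ and $a\in\{0,1\}^n$ let
$$
\varphi_a(t)=\sum_{i=1}^na_i\,2^{n-i}\Big(t-\frac i{2n}\Big).
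$$
Fix an integer multiple $R$ of $|s|$ with $R\ge2|J'|$. Then $R\varphi_a(t(y))=b_a+m_a\ell(y)$ with $b_a\in\Rb$ and $m_a\in\Zb$. Hence
$$
g_a(y,z)=\big(y,\,z+R\varphi_a(t(y))\big)
$$
belongs to $G$.

Let $t\ge1$. The numbers $\gamma_i=t-i/(2n)$ decrease and are at least $\frac12$. If $a$ and $a'$ first differ at the index $j$, then
$$
|\varphi_a(t)-\varphi_{a'}(t)|\ge\gamma_j\Big(2^{n-j}-\sum_{i>j}2^{n-i}\Big)=\gamma_j\ge\tfrac12.
$$
So the sets $g_aW$ are disjoint, and $\|\sum_a\one_{g_aW}\|_q^q=2^n|W|$.

Now let $0\le t\le\frac14$ and $j=\lceil2nt\rceil\le\frac n2+1$. Once $a_1,\dots,a_j$ are fixed, $\varphi_a(t)$ ranges in an interval of length at most
$$
\sum_{i>j}2^{n-i}\,\frac{i-j+1}{2n}\le\frac{3\cdot2^{n-j}}{2n}.
$$
The union of the $2^n$ intervals $J+R\varphi_a(t)$ therefore has measure at most
$$
2^j|J|+3R\,2^n/(2n)\le C\,2^n/n.
$$
H\"older's inequality on each fibre over $U_0$ gives
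$$
\Big\|\sum_a\one_{g_aU}\Big\|_q^q\ge|U_0|\,(2^n|J|)^q\,(C2^n/n)^{1-q}=c\,2^n\,n^{q-1}.
$$
For large $n$ this contradicts $U\prec W$.
\end{proof}

\begin{prop}\label{prop_nounip}
If $(N,K)$ has $(P_q)$ for some $q>1$, then $K$ contains no unipotent element other than the identity.
\end{prop}

\begin{proof}
We argue by induction on $\dim N$, and may assume that $K$ is generated by a unipotent element $u$. Then $u$ fixes pointwise a central one-parameter subgroup $Z=\exp\Rb E$. By Lemma~\ref{lem_quot} and the induction hypothesis, $u$ is trivial on $N/Z$. Thus
$$
u(x)=x\exp(\ell(x)E),
$$
where $\ell:N\to\Rb$ is a continuous homomorphism vanishing on $Z$. Lemma~\ref{lem_bes}, with $Y=N/Z$, gives $S_q(N)\subset\ker\ell$. By $(P_q)$ we conclude that $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unip}]
Restrict $\Tc$ to the smallest connected subgroup $N_1$ containing its support. By Lemma~\ref{lem_MZ} and Proposition~\ref{prop_nounip}, $u$ is trivial on $N_1$.
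\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_centre}]
A bi-invariant operator is invariant under the inner automorphisms, which are unipotent. So its support lies in $Z$, and Lemma~\ref{lem_restrict} gives (i); the converse is clear.

For (ii), suppose that $P$ is bi-invariant and that $P-\zeta$ has a bounded inverse $T$. Then $T$ is bi-invariant, so it commutes with every $\varphi\in C_c^\infty(N/Z)$. For $f\in C_c^\infty(N)$ we get $T(\varphi(P-\zeta)f)=\varphi f$, that is, $P(\varphi f)=\varphi Pf$. Hence $P$ only involves derivatives along $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_homog}]
We first show, by induction on $\dim N$, that $H$ is normal whenever the preimage of $S_q(N/H)$ in $N$ lies in no proper connected subgroup.

Let $Z$ be a central one-parameter subgroup. If $Z\subset H$, we pass to $N/Z$. Otherwise $Z$ acts freely on $X=N/H$. By Lemma~\ref{lem_quot} and the induction hypothesis, $HZ$ is normal in $N$. Each $h\in H$ then acts trivially on $Z\backslash X$, commutes with $Z$ and fixes $o$. By Lemma~\ref{lem_bes} it fixes $S_q(X)$ pointwise. The fixed points of $H$ form the set $\tilde H/H$, so $\tilde H=N$.

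Now let $T$ commute with $N$. Taking the adjoint if necessary, assume $p>2$. Let $N_1$ be the smallest connected subgroup containing $H$ and the preimage of $\supp T$. Lemmas~\ref{lem_restrict} and~\ref{lem_MZ}(ii), together with the first part, show that $H$ is normal in $N_1$. Hence $\supp T\subset\tilde H/H$, and we conclude by Lemma~\ref{lem_restrict}. The converse is clear.
\end{proof}

\subsection{Hyperbolic commutators}

For $K\subset GL(V)$, let $K^\circ$ be the identity component of $K$ in the Zariski topology. It is an irreducible normal subgroup of finite index.

\begin{prop}\label{prop_pingpong}
Suppose that some $\gamma$ in the commutator subgroup of $K^\circ$ has an eigenvalue of modulus different from $1$. Then $(V,K)$ fails $(P_q)$ for all sufficiently large $q$.
\end{prop}

\begin{proof}
Write $V=V^+\oplus V^-$, where $V^+$ corresponds to the eigenvalues of $\gamma$ of modulus greater than $1$, and $V^-$ to the others. Since $\det\gamma=1$, both spaces are non-zero.

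The subspace $\bigcap_{g\in K^\circ}gV^+$ is $K^\circ$-invariant, so $\gamma$ has determinant $1$ on it. As it lies in $V^+$, it is zero. Hence, for some $r\ge2$, there are $g_1,\dots,g_r\in K^\circ$ with
\begin{equation}\label{eq_generic1}
g_1V^+\cap\dots\cap g_rV^+=\{0\}.
\end{equation}
This is a non-empty Zariski open condition on $(K^\circ)^r$. So is each of the conditions
\begin{equation}\label{eq_generic2}
g_iV^+\cap g_jV^-=\{0\},
\end{equation}
as one sees by taking $g_i=g_j$. By irreducibility we can satisfy all of them at once.

Let $\Gamma_i=\{x:\operatorname{dist}(x,g_iV^+)\le\eta|x|\}$. For small $\eta>0$, \eqref{eq_generic1} and \eqref{eq_generic2} give
$$
\Gamma_1\cap\dots\cap\Gamma_r=\{0\}\quad\text{and}\quad\Gamma_i\cap g_jV^-=\{0\}.
$$
The powers of $\gamma$ expand $V^+$ exponentially and grow at most polynomially on $V^-$. So for a large integer $m$ the elements $a_i=g_i\gamma^mg_i^{-1}$ satisfy
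$$
a_i\Gamma_j\subset\Gamma_i\qquad(1\le i,j\le r).
$$

Let $W$ be an open ball contained in $(\Gamma_1\cap B_1)\setminus\{0\}$, and let $w$ run over the $r^n$ words $a_{i_1}\cdots a_{i_n}$. If $x\in wW$, then $x\ne0$ and
$$
x\in\Gamma_{i_1},\qquad a_{i_1}^{-1}x\in\Gamma_{i_2},\qquad a_{i_2}^{-1}a_{i_1}^{-1}x\in\Gamma_{i_3},\quad\dots
$$
A non-zero vector lies in at most $r-1$ of the cones. Hence $\sum_w\one_{wW}\le(r-1)^n$.

Let $R$ bound the norms of the $a_i$ and of their inverses, and let $d=\dim V$. Every $wW$ lies in $B_{R^n}$, and every $wB_1$ contains $B_{R^{-n}}$. If $(P_q)$ holds, then $B_1\prec W$ by Lemma~\ref{lem_doubling}, so
$$
r^nR^{-nd/q}\le C\,(r-1)^nR^{nd/q}\qquad\text{for all }n.
$$
This is false as soon as $R^{2d/q}<r/(r-1)$.
\end{proof}

\subsection{The structure of $K$}

We write $k=k_ek_hk_u$ for the real Jordan decomposition of $k\in GL(V)$. The three factors commute and are, respectively, elliptic (their powers are bounded), diagonalisable with positive eigenvalues, and unipotent.

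\begin{prop}\label{prop_structure}
Let $K\subset GL(V)$ have $(P_q)$ for some $q>1$. Suppose that $K$ has a normal subgroup $K_0$ of finite index such that all eigenvalues of the elements of $[K_0,K_0]$ have modulus $1$. Then $K$ is a dilation group.
\end{prop}

\begin{proof}
Let $K_1$ be the closure of $[K_0,K_0]$. For $c\in K_1$ we have $c_h=I$, so $c_u^m=c^mc_e^{-m}$. By Lemma~\ref{lem_doubling}(ii), the group generated by $c_u$ has $(P_q)$, and Proposition~\ref{prop_nounip} gives $c_u=I$. All elements of $K_1$ are thus elliptic, and $K_1$ is compact by Lemma~\ref{lem_A1}.

By Lemma~\ref{lem_A2}, the maps $k\mapsto k_e,k_h,k_u$ are homomorphisms on $K_0$. The $k_e$ form a bounded group, and the $k_h$ and $k_u$ commute with $K_0$ and with each other. Let $V=\bigoplus V_j$ be the decomposition into joint eigenspaces of the $k_h$. It is preserved by $K_0$, and its summands are permuted by $K$, because $K_0$ is normal.

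Fix $j$. As $V_j$ is a quotient of $V$, the action of $K_0$ on $V_j$ has $(P_q)$ by Lemma~\ref{lem_quot}. Consider the additive homomorphism
$$
\theta(k)=\log(k_hk_u)|_{V_j}\qquad(k\in K_0),
$$
and let $\mathfrak a$ be the linear span of its image. The elements of $\mathfrak a$ commute, and each is a scalar plus a nilpotent endomorphism.

The group $\theta(K_0)$ contains a lattice of $\mathfrak a$. So every $Y\in\mathfrak a$ can be written $\theta(k)+Y'$ with $Y'$ in a fixed compact set, and then
$$
\exp Y=k\,(k_e^{-1}\exp Y')\quad\text{on }V_j.
$$
By Lemma~\ref{lem_doubling}(ii), the group $\exp\mathfrak a$ has $(P_q)$. By Proposition~\ref{prop_nounip}, $\mathfrak a$ contains no non-zero nilpotent element. The trace is therefore injective on $\mathfrak a$. Hence either $\mathfrak a=\Rb A_j$ with $A_j-I$ nilpotent, or $\mathfrak a=0$, in which case we put $A_j=I$.

Let $k\in K$ preserve $V_j$. Conjugation by $k$ preserves $\mathfrak a$ and the trace, so $k$ commutes with $A_j$ on $V_j$. Write $k|_{V_j}=t^{A_j}m(k)$ with $|\det m(k)|=1$. Then $k\mapsto m(k)$ is a homomorphism, and $m(k)=k_e|_{V_j}$ for $k\in K_0$. Since $K_0$ has finite index, the $m(k)$ form a bounded group. We take its closure for $M_j$.
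\end{proof}

\subsection{End of the proof}

We begin with parts (i) and (ii) of Theorem~\ref{thm_main}. Assume that \eqref{eq_star} fails. By Lemma~\ref{lem_MZ}, it is enough to find $q_K\ge1$ such that $(N,K)$ fails $(P_q)$ for all $q>q_K$, and to put $p_K=2q_K$.

If $K$ contains a non-trivial unipotent element, Proposition~\ref{prop_nounip} gives $q_K=1$. An automorphism acting trivially on $V$ is unipotent, so this covers the case where the action on $V$ is not faithful.

We may therefore identify $K$ with a subgroup of $GL(V)$ which is not a dilation group. Since $(P_q)$ passes from $N$ to $V$, it suffices to disprove it on $V$. If $[K^\circ,K^\circ]$ has an eigenvalue of modulus different from $1$, Proposition~\ref{prop_pingpong} provides $q_K$. Otherwise Proposition~\ref{prop_structure} gives $q_K=1$. This proves (i).

If $K$ has a solvable subgroup of finite index, $K^\circ$ is solvable. By the Lie--Kolchin theorem $[K^\circ,K^\circ]$ is unipotent, so $q_K=1$.

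Finally let $K_0$ be a connected Lie subgroup of finite index. It is normal in $K$. Let $\mathfrak k\subset\mathfrak{gl}(V)$ be its Lie algebra and $\mathfrak r$ the radical of $\mathfrak k$. If $(P_q)$ holds, $\mathfrak k$ contains no non-zero nilpotent endomorphism, by Proposition~\ref{prop_nounip}. But $[\mathfrak k,\mathfrak r]$ consists of nilpotent endomorphisms, and a non-compact semisimple subalgebra of $\mathfrak{gl}(V)$ contains non-zero ones. So $[\mathfrak k,\mathfrak k]$ is a compact semisimple algebra, and $[K_0,K_0]$ is compact. Proposition~\ref{prop_structure} now yields a contradiction. Hence $q_K=1$, and (ii) is proved.

\begin{proof}[Proof of Theorem~\ref{thm_main}{\rm(iii)}]
Identify $V=\bigoplus V_j$ with the invariant complement. Choose one index $j$ in each orbit of $K$. Let $\sigma_j$ be the surface measure on the unit sphere of an $M_j$-invariant inner product on $V_j$, and let
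$$
\mu_j=\int_0^\infty(t^{A_j})_*\sigma_j\ t^{-3/2}\,dt.
$$
This measure is symmetric, its support spans $V_j$, and $\int\min(1,|v|^2)\,d\mu_j<\infty$. It is invariant under $M_j$, and $(t^{A_j})_*\mu_j=t^{1/2}\mu_j$. Transport it to the other summands of the orbit by fixed elements of $K$. Then each $k\in K$ maps each $\mu_j$ to a positive multiple of $\mu_{j'}$, where $V_{j'}=kV_j$.

Put $R_vf(x)=f(x\exp v)$ and
$$
\Ec_j(f)=\frac12\int_{V_j}\|f-R_vf\|_2^2\,d\mu_j(v),
$$
with the maximal domain. This is a left-invariant Dirichlet form on $L^2(N)$ whose domain contains $C_c^\infty(N)$. Its generator $L_j\ge0$ is injective, because no non-zero $L^2$ function is invariant under $R_v$ with $v\ne0$.

The semigroup $e^{-tL_j}$ is symmetric and contractive on every $L^p$. By the theorem of Stein and Cowling \cite{Ste,Cow}, the imaginary powers of the generator of such a semigroup are bounded on $L^p$ for $1<p<\infty$. Moreover $kL_jk^{-1}$ is a positive multiple of $L_{j'}$. Hence
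$$
\Tc=\operatorname{span}\{L_j^{\,i},\ L_j^{\,i\sqrt2}:1\le j\le r\}
$$
is a $K$-system on every $L^p(N)$.

Suppose that $\supp\Tc\subset\ker\lambda$ for a continuous homomorphism $\lambda:N\to\Rb$. By Lemma~\ref{lem_restrict}, $e^{is\lambda}$ commutes with $\Tc$ for every $s\in\Rb$. The map $\tau\mapsto(\tau^i,\tau^{i\sqrt2})$ is injective on $(0,\infty)$, so $e^{is\lambda}$ commutes with $L_j$. For $0\le f\in C_c^\infty(N)$ we obtain
$$
0=\Ec_j(e^{is\lambda}f)-\Ec_j(f)=\int_{V_j}\big(1-\cos(s\lambda(\exp v))\big)\,\langle f,R_vf\rangle\,d\mu_j(v).
$$
As $s$ and $f$ are arbitrary, $\lambda\circ\exp$ vanishes on $\supp\mu_j$. It therefore vanishes on every $V_j$, and $\lambda=0$. So $\Tc$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_max}]
We have seen that $(P_q)$ fails for $q>p_K/2$.

Suppose that $\Mc_K$ is bounded on $L^p$. Given $x\in B$, take open neighbourhoods $W$ of $e$ and $U$ of $x$, as small as we like, with $W^{-1}U\subset B$. Let $g\in K\ltimes N$ have automorphism part $k$. Then $gU\subset x'k(B)$ for every $x'\in gW$. Hence
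$$
\int_{gU}h\le\frac{|B|}{|W|}\int_{gW}\Mc_Kh\qquad(h\ge0).
$$
By duality $U\prec W$ with $q=p'$. So $B\subset S_{p'}(N)$, and $(P_{p'})$ holds.

Suppose that $\Qc_K$ is bounded on $L^p$ with $p>2$. The operator $Tf=(f*\psi_k)_{k\in K}$, with values in $L^2(K)$, satisfies \eqref{eq_equiv}. For a test function $f$, the function $|Tf|$ is lower semicontinuous, and it is positive wherever $f*\psi\ne0$. The proof of Lemma~\ref{lem_MZ} gives $\supp\psi\subset S_{p/2}(N)$, and $(P_{p/2})$ holds.
\end{proof}

\appendix

\section{Two lemmas on linear groups}

The following facts are probably well known. In both proofs we use that a subgroup of $GL(V)$ is bounded as soon as some positive definite quadratic form has a bounded orbit.

\begin{lem}\label{lem_A1}
A closed subgroup $K_1$ of $GL(V)$ whose elements are all elliptic is compact.
\end{lem}

\begin{proof}
A non-compact connected Lie group contains a closed subgroup isomorphic to $\Rb$, by the Iwasawa--Malcev theorem. So the identity component $M$ of $K_1$ is compact. Every element of the discrete group $K_1/M$ generates a relatively compact subgroup, hence has finite order.

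The group $K_1/M$ acts on the space of $M$-invariant quadratic forms. By Schur's theorem, a periodic group of complex matrices is conjugate to a group of unitary matrices \cite[\S36]{CR}. So this action has bounded orbits. One of the forms is positive definite, and $K_1$ is bounded.
\end{proof}

\begin{lem}\label{lem_A2}
Let $K_0\subset GL(V)$, and suppose that the closure $K_1$ of $[K_0,K_0]$ is compact. For $k\in K_0$, the elements $k_h$ and $k_u$ commute with all Jordan components of all elements of $K_0$. The $k_e$ form a bounded group, and the three maps $k\mapsto k_e,k_h,k_u$ are homomorphisms.
\end{lem}

\begin{proof}
Let $g,k\in K_0$. The elements $k^ngk^{-n}$, $n\in\Zb$, lie in the compact set $K_1g$. A vector whose two-sided orbit under a linear map is bounded is fixed by the hyperbolic and unipotent parts of that map. For conjugation by $k$ on $\operatorname{End}V$, these parts are the conjugations by $k_h$ and $k_u$. Hence $k_h$ and $k_u$ commute with $g$. They also commute with $g_e$, $g_h$ and $g_u$, which are polynomials in $g$.

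It follows that the $k_e$ normalise $K_1$, and that the commutator of $g_e$ and $k_e$ equals that of $g$ and $k$. So the $k_e$ act on the space of $K_1$-invariant quadratic forms by commuting elliptic operators. Such operators are simultaneously diagonalisable over $\Cb$, with eigenvalues of modulus $1$, and they generate a bounded group. Therefore the $k_e$ generate a bounded subgroup of $GL(V)$.

In particular $g_ek_e$ is elliptic, and $gk=(g_ek_e)(g_hk_h)(g_uk_u)$ is the Jordan decomposition of $gk$.
\end{proof}

\end{document}
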